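\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}

\title{Khovanov's resolution in alphabetical order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\slt{\mathfrak{sl}(2)}
\def\cH{\mathcal H}
\def\lra{\longrightarrow}

\begin{document}
\maketitle
\baselineskip 14pt

\begin{abstract}
Khovanov's categorification of the colored Jones polynomial is modelled on
his theorem that a certain complex of tensor powers resolves the irreducible
$\slt$ representation $V_n.$ We prove this theorem by one unitriangular
change of basis. The proof of exactness uses no induction on $n,$ no
homological algebra and no representation theory, and is valid over any
commutative ring and for any value of $q.$
\end{abstract}

\tableofcontents

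\section{The complex of pairings} \label{setup}

{\bf The cabling formula.}
Let $K$ be a framed oriented knot and $K^m$ its $m$-cable, with strands
oriented alternately, the first one like $K.$ Write $J$ for the Jones
polynomial, normalized to be $q+q^{-1}$ on the unknot. The $n$-colored Jones
polynomial is defined in \cite{Kh} by
\begin{equation} \label{cabling}
 J_n(K)=\sum_{k}(-1)^k\binom{n-k}{k}J(K^{n-2k}).
\end{equation}
The same coefficients express the $(n+1)$-dimensional irreducible
representation $V_n$ of $\slt$ through tensor powers of $V_1.$
Khovanov's theorem \cite[Theorem 1]{Kh} lifts this expression to a
resolution $C_n$ of $V_n.$ That theorem is our subject, and we prove it in
Section~\ref{main}. Section~\ref{signs} is an independent supplement on the
corresponding complex for knots. The reduced theory of \cite[Section 5]{Kh}
is not discussed.

\vspace{0.15in}

{\bf The complex.}
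Fix a commutative ring $R$ and an element $q\in R.$ Let $V$ be the free
$R$-module with basis $a,c,$ and define $h:V\otimes V\to R$ by
$$ h(c\otimes a)=1,\qquad h(a\otimes c)=-q,\qquad
   h(a\otimes a)=h(c\otimes c)=0. $$
Place $n$ dots in a row. A \emph{pairing} $s$ is a set of disjoint pairs of
adjacent dots, and the remaining dots are \emph{single}. Let $V^s$ be the
tensor product of copies of $V$ indexed by the single dots. We draw an arrow
$s\to s'$ if $s'$ is $s$ with one pair added, and let $(s,s')$ count the
pairs of $s$ lying to the left of the new one. Put
$$ C_n^k=\bigoplus_{|s|=k}V^s. $$
The differential $d$ has a component $V^s\to V^{s'}$ for each arrow, namely
$(-1)^{(s,s')}h$ applied to the two factors of the new pair. The two orders
of adding two pairs carry opposite signs, so $d^2=0.$

Two cases are considered in \cite{Kh}. In the \emph{classical} case $R=\C,$
$q=1,$ $V=V_1,$ and $h$ is the antisymmetrization. In the \emph{generic} case
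$R=\C(q),$ or $R=\C$ and $q\ne 0$ is not a root of unity, and $V$ is the
$U_q(\slt)$-module $V_1$ with highest weight vector $a$ and $c=Fa.$ The map
$h$ is then an intertwiner for the coproduct
$$ \Delta E=E\otimes q^H+1\otimes E,\qquad
   \Delta F=F\otimes 1+q^{-H}\otimes F. $$
In both cases $C_n$ is a complex of representations. The normalization of
$h$ is immaterial, since multiplying $h$ by a unit $\lambda$ amounts to
rescaling $C_n^k$ by $\lambda^k.$

\vspace{0.15in}

{\bf Words.}
Record a basis vector of $V^s$ by writing, from left to right, $a$ or $c$
for each single dot and the letter $b$ for each pair. The basis of $C_n^k$
becomes the set of words of length $n-k$ in $a,b,c$ with exactly $k$ letters
$b.$ The differential of a word is the sum over all ways to make one
\emph{contraction}
\begin{equation} \label{rule}
  ca\longmapsto b,\qquad ac\longmapsto -q\,b
\end{equation}
of two adjacent letters, with an extra factor $-1$ for each $b$ to their left.

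We order words of a given length alphabetically. The letter for a pair is
deliberately placed \emph{between} the letters for a dot: the first
contraction in (\ref{rule}) moves a word towards the front of the
dictionary, and the second moves it towards the back.

\vspace{0.15in}

{\bf Earlier proofs.}
Khovanov argues by induction from $n-2$ and $n-1$ to $n.$ He takes the long
exact cohomology sequence of
$$ 0\lra C_{n-2}[-1]\lra C_n\lra C_{n-1}\otimes V_1\lra 0, $$
and treats $H^1$ separately, by comparing $V_1\otimes V_{n-1}$ with $V_n$ and
$V_{n-2}.$ The same recursion, together with Jones--Wenzl projectors, gives
a version of the theorem in the Temperley--Lieb category, see
\cite[Section 4]{BHPW} and \cite[Lemma 3.7]{RvM}. Analogous complexes spanned
by planar diagrams are split into cubes in \cite{KS} and
\cite[Theorem D]{Sr}. To reach $C_n$ that way one must still pass from
diagrams to tensors, for example by semisimplicity of the Temperley--Lieb
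algebra.

Up to regrading, $C_n$ is also a homogeneous piece of the reduced bar complex
of the (quantum) exterior algebra on $V.$ Over a field its exactness is thus
an instance of Priddy's theorem that algebras with a PBW basis are Koszul
\cite{Pr}, which is proved by filtering the bar complex; see also \cite{KM}.
This line of work is the closest to ours, and we borrow two ideas from it.
The use of leading monomials is due to Priddy and to Anick \cite{An}, and
matching words at the first place where they can be changed is standard in
algebraic Morse theory \cite{JW,Sk}. None of the results of these papers is
used. Our point is that, for $C_n$ with the order $a<b<c,$ the general
machinery can be replaced by the single formula (\ref{key}) below.

\section{Small examples}

{\bf Three dots.}
There are eight words in degree $0.$ Four of them, $aaa,$ $aac,$ $acc,$ $ccc,$
have their letters in alphabetical order. On the other four,
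$$ d(aca)=\underline{ab}-q\,ba,\quad d(caa)=\underline{ba},\quad
   d(cac)=\underline{bc}-q\,cb,\quad d(cca)=\underline{cb}. $$
We underlined the earliest word in each sum. Every word of degree $1$ is
underlined exactly once, so these four coboundaries are a basis of $C_3^1.$

\vspace{0.15in}

{\bf Four dots.}
The words with equally many $a$'s and $c$'s span a subcomplex of $C_4$ with
terms of ranks $6,6,1.$ Here
$$
\begin{array}{lcl}
 d(acac)=\underline{abc}-q\,acb-q\,bac, & &
 d(caca)=\underline{bca}+cab-q\,cba, \\[2pt]
 d(acca)=\underline{acb}-q\,bca, & & d(ccaa)=\underline{cba}, \\[2pt]
 d(caac)=\underline{bac}-q\,cab, & & d(cab)=\underline{bb}.
\end{array}
$$
Six words appear as arguments, six others are underlined, and only $aacc$ is
left over. Each time, the earliest word comes from contracting the leftmost
$ca.$

\section{A triangular basis of the resolution} \label{main}

\begin{theorem}
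For any $R,$ $q$ and $n\ge 0$ we have $H^k(C_n)=0$ for $k\ne 0,$ and
$H^0(C_n)$ is free of rank $n+1.$ In the classical and generic cases
$H^0(C_n)$ is the irreducible representation $V_n.$
\end{theorem}

\emph{Proof:} Call a word \emph{sorted} if it is $a^ic^j$ with $i,j\ge 0,$
that is, if it contains neither $ca$ nor $b.$ Reading a word up to its first
$ca$ or $b,$ we write it uniquely in one of the forms
$$ u,\qquad u\,ca\,v,\qquad u\,b\,v $$
with $u$ sorted and $v$ arbitrary. We claim that
\begin{equation} \label{key}
 d(u\,ca\,v)=u\,b\,v+(\mbox{a combination of later words}).
\end{equation}
Contracting the displayed $ca$ gives $ubv.$ A contraction further right
leaves a word beginning with $uc,$ which comes after $ubv.$ A contraction
further left takes place inside the sorted word $uc,$ so it contracts $ac;$
the result first differs from $ubv$ by having $b$ in place of an $a,$ and
again comes later.

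By (\ref{key}), replacing every word $ubv$ by $d(u\,ca\,v)$ is a
unitriangular change of basis in each degree. Hence
\begin{equation} \label{basis}
 u,\qquad u\,ca\,v,\qquad d(u\,ca\,v)
\end{equation}
is a basis of $C_n.$ Vectors of the first kind occur only in degree $0.$ The
differential maps those of the second kind bijectively to those of the
third, and those of the third to zero. A cocycle of positive degree is
therefore a combination of vectors of the third kind, and so is a coboundary.

It remains to identify $H^0.$ By (\ref{rule}), a tensor $\sum f(w)\,w$ of
degree $0$ is a cocycle if and only if $f(x\,ca\,y)=q\,f(x\,ac\,y)$ for all
$x,y.$ In the classical case this says that the tensor is symmetric, so
$H^0=S^nV_1=V_n.$ In general it says that $f(w)=q^{\ell(w)}f(\overline w),$
where $\overline w$ is the sorted rearrangement of $w$ and $\ell(w)$ counts
the pairs of positions in $w$ with a $c$ to the left of an $a.$ As there are
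$n+1$ sorted words, $H^0$ is free of rank $n+1.$ In the generic case it is an
$(n+1)$-dimensional representation containing the highest weight vector
$a^n$ of weight $n,$ and hence is $V_n.$ $\square$

\vspace{0.15in}

\emph{Remark:} The proof gives a formula for a primitive. A cocycle
$f=\sum f(w)\,w$ of positive degree is $dg$ for a unique $g=\sum g(w)\,w$
supported on the words $u\,ca\,v.$ Since $g$ vanishes on words beginning
with $ub,$ comparing coefficients of $ubv$ in $dg=f$ yields
$$ g(u\,ca\,v)=f(u\,b\,v)+q\,g(u\,ac\,v). $$
So to find $g(w)$ one sorts the longest $b$-free initial segment of $w,$
always swapping the leftmost $ca,$ and collects one value of $f$ at each swap.

\vspace{0.1in}

\emph{Remark:} No division occurs in the proof, so it covers the integers,
roots of unity and positive characteristic. In the last setting the
resolution appears in \cite[Section 4.1]{QRSW}.

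\section{Signs in the categorification} \label{signs}

{\bf Annulus maps.}
To obtain a knot invariant, Khovanov replaces tensor powers in $C_n$ by
cohomology groups of cables, and $h$ by the map of an annulus. That map is
defined only up to sign, and the resulting verifications (Lemmas 1 and 2 and
the invariance in Proposition 3 of \cite{Kh}) are left there to the reader.
Beliakova and Wehrli \cite[Lemma 2.1]{BW} carried them out using cochains on
the graph of pairings and neck cutting on tori. One may also appeal to a
strictly functorial theory such as \cite{CMW}. We give a short direct argument.

Let $\cH(D)$ be the bigraded cohomology \cite{Kh0} of a link diagram $D$ with
coefficients in a field $\F.$ We use two known facts. First, its graded
Euler characteristic is the Jones polynomial \cite{Kh0}. Second, an oriented
link cobordism $S\subset\R^3\times[0,1]$ induces a map on $\cH$ which, up to
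sign, depends only on the isotopy class of $S$ rel boundary and respects
compositions and identities; the map preserves the bigrading when $\chi(S)=0$
\cite{Ja,BN}.

Let $D$ be a diagram of the framed knot $K,$ and let $D^s$ consist of those
strands of its $n$-cable that are indexed by the single dots of $s.$ This is
a diagram of $K^{n-2|s|}.$ For an arrow $s\to s',$ joining the two newly
paired strands by an annulus gives a map
$$ h_{s',s}:\cH(D^s)\lra\cH(D^{s'}), $$
defined up to sign. Adding two pairs in either order gives isotopic
cobordisms, so every square of these maps commutes up to sign.

\begin{lemma} \label{onto}
If $s'$ has a single dot, then $h_{s',s}$ is surjective.
\end{lemma}

\emph{Proof:} The cable $D^s$ has at least three strands. Suppose that the
annulus joins its strands $i$ and $i+1.$ Precede it by an annulus creating
the strands $i+1,i+2,$ or else $i-1,i.$ The composite is the product of $K$
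with a zigzag and some vertical lines. Straightening the zigzag isotopes it
to the identity cobordism, so $h_{s',s}$ has a right inverse. $\square$

\vspace{0.1in}

This use of a zigzag is familiar; compare the example $n=3$ in
\cite[Section 4]{Kh} and the retractions in \cite{Sr}.

\begin{prop}
The signs of the maps $h_{s',s}$ can be chosen so that all squares
anticommute. Up to isomorphism, the resulting complex $\bigoplus_s\cH(D^s)$
depends neither on this choice nor on the diagram $D$ of $K.$ If
$\cH^{i,j}(D^s)$ is placed in bidegree $(i+|s|,j),$ the cohomology of the
complex has graded Euler characteristic $J_n(K).$
\end{prop}

\emph{Proof:} The factors $(-1)^{(s,s')}$ interchange commuting and
anticommuting squares, so we may work with commuting ones. All paths from
the empty pairing to $s$ give the same map $\cH(D^{\emptyset})\to\cH(D^s)$ up
to sign. Pick one of these maps and call it $g_s.$ By Lemma~\ref{onto},
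$g_s$ is surjective whenever an arrow leaves $s.$ Choose the sign of each
$h_{s',s}$ so that
$$ h_{s',s}\,g_s=g_{s'}. $$
The two routes around a square from $s$ to $t$ both become $g_t$ when
composed with the surjection $g_s.$ Hence the square commutes.

Now let $\overline D$ be any diagram of $K,$ possibly $D$ itself, with any
choice of maps $\overline h_{s',s}$ whose squares commute. Let
$\overline g_s$ be their common composite along the paths from $\emptyset$ to
$s.$ A framed isotopy from $D$ to $\overline D$ induces isomorphisms
$\phi_s:\cH(D^s)\to\cH(\overline D{}^s).$ It carries annuli to annuli, so
$\phi_s g_s=\pm\overline g_s\phi_{\emptyset},$ and we choose the sign of
$\phi_s$ to get a plus. Then
$$ \phi_{s'}\,h_{s',s}\,g_s=\phi_{s'}\,g_{s'}=\overline g_{s'}\,\phi_{\emptyset}
   =\overline h_{s',s}\,\overline g_s\,\phi_{\emptyset}
   =\overline h_{s',s}\,\phi_s\,g_s. $$
Cancelling $g_s$ shows that the $\phi_s$ form an isomorphism of complexes.
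Finally, there are $\binom{n-k}{k}$ pairings with $k$ pairs, one for each
placement of $k$ letters $b$ in a word of length $n-k,$ so the Euler
characteristic is (\ref{cabling}). $\square$

\vspace{0.15in}

\emph{Links.} For colored links \cite{Kh} works over $\F_2,$ with one pairing
for each component. There the signs disappear, the squares and the maps
$\phi_s$ commute outright, and Lemma~\ref{onto} is not needed.

\section{Problems}

$\quad$

(a) The basis (\ref{basis}) refers to the vectors $a$ and $c,$ which have no
evident counterpart for cables. In characteristic $0$ the complex of
Section~\ref{signs} is nevertheless exact wherever $|s|>0,$ see \cite{RvM}.
Describe its cohomology in these degrees in characteristic $p.$

\vspace{0.05in}

(b) The primitive obtained by sorting does not commute with the action of
$\slt.$ In the classical case an equivariant choice exists by semisimplicity.
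Find an equally short formula for one.

\end{document}
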